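\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\UT}{UT}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\CO}{\mathcal{O}}
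\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Polynomial bounds in Ado's theorem]{Polynomial bounds in Ado's theorem for extensions of graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Lg$ be a nilpotent Lie algebra of dimension $n$ in characteristic zero. Suppose that $\Lg$ has an
ideal of class at most $k$ whose quotient is graded in degrees $1,\ldots,d$, or more generally is built
from such graded algebras by split extensions. We prove that $\Lg$ has a faithful module of dimension at most
$(dn)^{50k}$. The extension is arbitrary, and the exponent depends neither on the nilpotency class nor on the derived
length of $\Lg$. The proof rests on a Poincar\'e lemma which controls the dimension of the space of translates of a
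primitive. We give applications to perfect Lie algebras and to proper affine actions of nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Milnor asked in \cite{MIL} whether every torsion-free virtually polycyclic group is the fundamental group of a compact
complete affine manifold. For nilpotent groups this is a question about left-symmetric structures on nilpotent Lie
algebras, and the answer is negative \cite{BEN,BG}. One response has been to replace affine space by a nilpotent
Lie group. This leads to nil-affine actions and to the post-Lie algebra structures studied by Burde and Dekimpe in \cite{BD}.
Another response is to keep affine space, and to ask by how much its dimension has to be increased before the group acts
properly. The second question is governed by the invariant $\mu(\Lg)$, the least dimension of a faithful
$\Lg$-module. It is finite by Ado's theorem. A left-symmetric structure on a Lie algebra of dimension $n$ gives
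$\mu(\Lg)\le n+1$, and the counterexamples in \cite{BEN,BG} violate this inequality.

The classical upper bounds are very far from $n+1$. Let $\Lg$ be nilpotent of class $c$. Birkhoff's construction
\cite{BIR} gives a bound which is polynomial in $n$ for fixed $c$, and Reed \cite{REE} proved $\mu(\Lg)\le n^c+1$.
Burde obtained $\mu(\Lg)\le 3\cdot 2^n/\sqrt n$ for all $c$, and a bound of the form $e^{C\sqrt n}$ for filiform Lie algebras,
see \cite{BU1,BU2}. Smaller quotients of the enveloping algebra are studied in \cite{BM}.
On the other hand, $\mu(\Lg)\le n+1$ holds if $\Lg$ is graded by positive integers, or if $c\le 3$ \cite{SCH}.
So there are two separate reasons for $\mu(\Lg)$ to be small, bounded class and a grading. In general both are lost when one
forms an extension. A nilpotent module over a graded Lie algebra need not carry a compatible grading, and even an extension of two
abelian Lie algebras can have arbitrarily large class.

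We show that a polynomial bound survives all extensions of a graded Lie algebra by a Lie algebra of bounded class.
In fact we can allow a larger family of quotients, which we call $d$-contractible, see Definition \ref{def}.
It contains the Lie algebras graded in degrees $1,\ldots ,d$, and all nilpotent Lie algebras obtained by
repeatedly forming semidirect products with arbitrary modules.

\begin{thm}\label{main}
Let $\Lg$ be a nilpotent Lie algebra of dimension $n\ge 2$ over a field of characteristic zero, and let $k,d\ge 1$.
Suppose that $\Lg$ has an ideal $\Ln$ of class at most $k$ such that $\Lg/\Ln$ is $d$-contractible. Then $\Lg$ has a faithful
nilpotent module of dimension at most
\[
(6dn^5)^{6k}(n+1)^k\le (dn)^{50k}.
\]
\end{thm}

Nothing is assumed about the outer action of $\Lg/\Ln$ on $\Ln$, or about the extension class. For example, the
theorem gives a polynomial bound for all nilpotent Lie algebras with an abelian ideal whose quotient is naturally graded.
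These have unbounded class and unbounded derived length. It also shows that, for $\Lg$ of class $c$, a natural grading on the
quotient by the $(m+1)$-st term of the lower central series reduces the exponent from $c$ in Reed's bound to $O(c/m)$.
The theorem is a partial result. It does not determine the growth of $\mu$ on all nilpotent Lie algebras,
and we have not tried to optimize the constant $50$.

The proof uses several classical ideas. An extension splits after tensoring with the functions on the
quotient group; this is the principle behind the wreath product embedding of Krasner and Kaloujnine \cite{KK}. The connection
between Ado's theorem and cohomology classes which vanish in a larger finite-dimensional module is developed by Hochschild in
\cite{HOC}. Gradings are used to prove Ado's theorem in \cite{ZUS}, and the ideal $\Ln$ will be represented as in \cite{BIR}.
What we add is control of the functions which are needed for the splitting. Their degrees can be large, but all of them are
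sums of products of at most $6k$ members of one space of dimension $O(dn^5)$. We construct this space in Section 3, prove the theorem in
Section 4, and give applications in Section 5.

\section{Preliminaries}

Throughout $K$ is a field of characteristic zero. The lower central series of a Lie algebra is written $\Lg^1=\Lg$,
$\Lg^{i+1}=[\Lg,\Lg^i]$. A module is called \emph{nilpotent} if it is finite-dimensional and all elements act nilpotently.

\begin{defi}\label{def}
A finite-dimensional nilpotent Lie algebra $\Lq$ is \emph{$d$-contractible} if there is a chain of subalgebras
$\Lq=\Lq_0\supsetneq \Lq_1\supsetneq \cdots \supsetneq \Lq_r=0$, and for each $i<r$ a Lie algebra grading
\[
\Lq_i=\Lq_{i,0}\oplus \Lq_{i,1}\oplus\cdots\oplus \Lq_{i,d}\quad\text{with}\quad \Lq_{i,0}=\Lq_{i+1}.
\]
\end{defi}

Note that $r\le \dim \Lq$. The grading of $\Lq_{i+1}$ is not required to extend to $\Lq_i$. For a systematic study of positive and
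non-negative gradings see \cite{COR}.

\begin{ex}\label{examples}
(1) A Lie algebra graded in degrees $1,\ldots,d$ is $d$-contractible with $r\le 1$. This includes the naturally graded
Lie algebras of class at most $d$, that is, those isomorphic to $\bigoplus_i\Lq^i/\Lq^{i+1}$. Abelian and $2$-step
nilpotent Lie algebras, free nilpotent Lie algebras and the strictly upper triangular matrices are naturally graded.

(2) The filiform Lie algebra with basis $e_1,\ldots,e_d$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$ for $i+j\le d$
is $d$-contractible. Its derived length tends to infinity with $d$.

(3) If $\Lb$ is $d$-contractible and $\La$ is any nilpotent $\Lb$-module, then $\Lb\ltimes\La$ is $d$-contractible.
Indeed, we can give $\Lb$ the degree $0$ and $\La$ the degree $1$. This step may be repeated any number of times
without increasing $d$.
\end{ex}

Let $\Lq$ be nilpotent. We denote by $Q$ the unipotent algebraic group with Lie algebra $\Lq$, and by $\CO$ the algebra of polynomial
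functions on $Q$. The Lie algebra $\Lq$ acts on $\CO$ by left-invariant vector fields,
\[
(Xf)(x)=\frac{\dd}{\dd t}\Big|_{t=0}f(x\exp tX),
\]
and every finite-dimensional submodule of $\CO$ is nilpotent. We use the same letter for a homomorphism of nilpotent Lie algebras and for the
corresponding homomorphism of groups. In particular, a nilpotent module $(M,\rho)$ is also a representation of $Q$.
Its matrix coefficients span a submodule $C(M)\subseteq\CO$ of dimension at most $(\dim M)^2$.

We identify a polynomial $p$-form on $Q$ with its values on left-invariant vector fields. Then the de Rham complex
becomes the Chevalley--Eilenberg complex $\Hom(\Lambda^{\bullet}\Lq,\CO)$. For a subspace $F\subseteq \CO$ and a vector space $M$ we put
\[
\Omega^p(F,M)=\Hom(\Lambda^p\Lq,F\otimes M),\qquad \Omega^p(F)=\Omega^p(F,K).
\]
If $M$ is a nilpotent module, let $\dd_M$ be the Chevalley--Eilenberg differential with coefficients in the tensor product
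module $\CO\otimes M$. For a polynomial map $v\colon Q\ra M$ and $X\in \Lq$ we have
\[
X(\rho v)=\rho\cdot(Xv+\rho(X)v),
\]
where $\rho v$ is the map $x\mapsto\rho(x)v(x)$. Hence
\begin{equation}\label{untwist}
\dd(\rho\,\om)=\rho\,\dd_M\om
\end{equation}
for all $M$-valued forms $\om$, where $\dd$ is the ordinary differential applied to each component.

Finally, for a subspace $F\subseteq\CO$ containing $1$, let $F^m$ be the span of all products of $m$ elements of $F$, with $F^0=K$.
These spaces increase with $m$, and $\dim F^m\le(\dim F)^m$. If $F$ is a submodule, then so is $F^m$.

\section{A Poincar\'e lemma with bounds}

In this section $\Lq$ is $d$-contractible of dimension at most $n$, where $n\ge 2$. We also fix nilpotent $\Lq$-modules
$M_1,\ldots,M_k$ with $\sum_j\dim M_j\le n$.

The projection $\Lq_i\ra\Lq_{i+1}$ along the positive degrees is a Lie algebra homomorphism. Composing these projections we obtain retractions
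$\pi_i\colon\Lq\ra\Lq_i$, with $\pi_0=\id$ and $\pi_r=0$. For $i<r$ and $t\in K$ let $\de_{i,t}$ be the endomorphism of $\Lq_i$ which acts
on $\Lq_{i,w}$ as $t^w$, where $0^0=1$. We define endomorphisms of $\Lq$ by
\[
\ep_{i,t}=\de_{i,t}\circ\pi_i .
\]
They satisfy $\ep_{i,1}=\pi_i$ and $\ep_{i,0}=\pi_{i+1}$. The following observation is the reason why the length $r$ of the
chain will not appear in an exponent.

\begin{lem}\label{monoid}
The set $\mathcal{E}=\{\id\}\cup\{\ep_{i,t}\mid i<r,\ t\in K\}$ is closed under composition.
\end{lem}

\begin{proof}
Clearly $\ep_{i,t}\ep_{i,u}=\ep_{i,tu}$. Let $i<j$. The image of $\ep_{j,u}$ lies in $\Lq_{i+1}$, which is fixed pointwise
by $\ep_{i,t}$. So $\ep_{i,t}\ep_{j,u}=\ep_{j,u}$. Furthermore $\ep_{j,u}$ factors through $\pi_{i+1}$, and
$\pi_{i+1}\ep_{i,t}=\pi_{i+1}$. So $\ep_{j,u}\ep_{i,t}=\ep_{j,u}$ as well.
\end{proof}

Let $D_i$ be the derivation of $\Lq_i$ acting on $\Lq_{i,w}$ as $w$. The Lie algebra $N_i=KD_i\ltimes\Lq_i$ is a nilpotent $\Lq_i$-module under the
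adjoint action. We regard it as a $\Lq$-module through $\pi_i$. Let $Q_i\subseteq Q$ be the subgroup with Lie algebra $\Lq_i$, and let $E_i$ be the
vector field on $Q_i$ given by the derivative of $\de_{i,t}$ at $t=1$. In the left-invariant trivialization its value at $y\in Q_i$ is
\begin{equation}\label{euler}
\xi_i(y)=\Ad(y^{-1})D_i-D_i\in\Lq_i .
\end{equation}
Thus the components of $\xi_i\circ\pi_i$ lie in $K+C(N_i^*)$. Now put
\[
C=K+\sum_{j=1}^k\bigl(C(M_j)+C(M_j^*)\bigr)+\sum_{i<r}C(N_i^*),
\]
and let $F\subseteq\CO$ be the span of all functions $f\circ\ep$ with $f\in C$ and $\ep\in\mathcal{E}$.

\begin{lem}\label{F}
The space $F$ is a faithful $\Lq$-submodule of $\CO$ containing $C$. It is stable under composition with all $\ep\in\mathcal{E}$, and
$\dim F\le 6dn^5$.
\end{lem}

\begin{proof}
If $r=0$, then $\Lq=0$ and $F=K$. So assume that $r\ge 1$. If $f$ is a matrix coefficient of a module, then $f\circ\ep$ is a matrix coefficient of its pullback
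under $\ep$. Hence $F$ is a sum of spaces $C(M)$, and is a submodule. The stability follows from Lemma \ref{monoid}.

Suppose that $X\in\Lq$ annihilates $F$. By \eqref{euler} the derivative of $\xi_i\circ\pi_i$ along $X$ at the identity is $D_i(\pi_iX)$. So $\pi_iX\in\Lq_{i+1}$,
that is, $\pi_iX=\pi_{i+1}X$ for all $i<r$. This gives $X=\pi_rX=0$.

Each module $(M,\rho)$ in the definition of $C$ has dimension at most $n+1$. Therefore
\[
\rho\bigl(\ep_{i,t}(\exp X)\bigr)=\sum_{l=0}^{n}\frac{1}{l!}\,\rho(\ep_{i,t}X)^l
\]
is a polynomial in $t$ of degree at most $dn$. For fixed $i$ and $f\in C$ the functions $f\circ\ep_{i,t}$ thus span a space of dimension at most $dn+1$.
Since $r\le n$, $n\ge 2$ and $\id=\ep_{0,1}$, we obtain
\[
\dim F\le n(dn+1)\bigl(1+2n^2+n(n+1)^2\bigr)\le \tfrac32\,dn^2\cdot\tfrac{27}{8}\,n^3\le 6dn^5. \qedhere
\]
\end{proof}

\begin{prop}\label{poincare}
Let $m\ge 0$.
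\begin{itemize}
\item[$(a)$] If $\om\in\Omega^2(F^m)$ is closed, then $\om=\dd\eta$ for some $\eta\in\Omega^1(F^{m+1})$.
\item[$(b)$] If $M$ is one of the modules $M_j$ and $\om\in\Omega^2(F^m,M)$ satisfies $\dd_M\om=0$, then
$\om=\dd_M\eta$ for some $\eta\in\Omega^1(F^{m+3},M)$.
\end{itemize}
\end{prop}

\begin{proof}
$(a)$ For $i<r$ let $\om_i$ be the restriction of $\om$ to $Q_i$, and consider the $1$-form
\[
\theta_{i,t}=\pi_i^*\,\de_{i,t}^*\,(\iota_{E_i}\om_i)
\]
on $Q$. It depends polynomially on $t$. We have $\theta_{i,0}=0$, because $\de_{i,0}$ maps $Q_i$ to $Q_{i+1}$, where $E_i$ vanishes.
So $\theta_{i,t}/t$ is again a polynomial in $t$, and we can define
\[
\eta_i=\int_0^1\theta_{i,t}\,\frac{\dd t}{t}.
\]
This is the only place where we divide by integers, apart from the exponential map. As $\om_i$ is closed, Cartan's formula gives
\[
t\,\frac{\dd}{\dd t}\,\ep_{i,t}^*\om=\dd\theta_{i,t},\qquad\text{and hence}\qquad
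\dd\eta_i=\pi_i^*\om-\pi_{i+1}^*\om ,
\]
where the $\pi_i$ are viewed as endomorphisms of $Q$. The map $\pi_0$ is the identity and $\pi_r$ is constant. So $\eta=\sum_{i<r}\eta_i$ satisfies
$\dd\eta=\om$.

It remains to locate the coefficients of $\eta$. Homomorphisms respect the left-invariant trivializations. Therefore, for $X\in\Lq$ and $x\in Q$,
\[
\theta_{i,t}(X)(x)=\om\bigl(\xi_i(\pi_iy),\ep_{i,t}X\bigr)(y),\qquad y=\ep_{i,t}(x).
\]
As a function of $y\in Q$ the right hand side lies in $F^m\cdot F$. Since $F$ is stable under composition with $\ep_{i,t}$, we get
$\theta_{i,t}\in\Omega^1(F^{m+1})$ for all $t\in K$. The field $K$ is infinite, so all coefficients of the polynomial $t\mapsto\theta_{i,t}$ lie in
$\Omega^1(F^{m+1})$. Then so does $\eta_i$.

$(b)$ The entries of $\rho(x)$ and of $\rho(x)^{-1}$ lie in $C(M)+C(M^*)\subseteq F$. By \eqref{untwist} the form
$\rho\,\om\in\Omega^2(F^{m+1},M)$ is closed. Part $(a)$ gives $\eta'\in\Omega^1(F^{m+2},M)$ with $\dd\eta'=\rho\,\om$, and we can take $\eta=\rho^{-1}\eta'$.
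\end{proof}

\section{Construction of faithful modules}

Let $\Lg$ and $\Ln$ be as in Theorem \ref{main}. Put $\Lq=\Lg/\Ln$, and write $\bar x$ for the image of $x\in \Lg$ in $\Lq$. The $\Ln^j$ are ideals of $\Lg$,
and $\Ln^{k+1}=0$. The quotients
\[
M_j=\Ln^j/\Ln^{j+1},\qquad j=1,\ldots,k,
\]
are nilpotent $\Lq$-modules of total dimension at most $n$. Let $F$ be the space attached to them in Section 3. We choose a linear section $s\colon\Lq\ra\Lg$ and
subspaces $\Ln_j$ with $\Ln^j=\Ln_j\oplus\Ln^{j+1}$, and we identify $\Ln_j$ with $M_j$ as a vector space.

Consider the Lie algebra
\[
\LL=\Lq\ltimes(\CO\otimes\Lg),
\]
where $\CO\otimes\Lg$ has the $\CO$-bilinear bracket and $\Lq$ acts on the factor $\CO$ only. For $\al\in\Omega^1(\CO,\Lg)$ write
$\hat\al(X)=(X,\al(X))\in\LL$. The failure of $\hat\al$ to be a homomorphism is the curvature
\begin{align*}
R_\al(X,Y)&=[\hat\al(X),\hat\al(Y)]-\hat\al([X,Y])\\
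&=X\al(Y)-Y\al(X)-\al([X,Y])+[\al(X),\al(Y)].
\end{align*}
The Jacobi identities in $\LL$ and $\Lq$ give
\begin{equation}\label{bianchi}
\sum_{\rm cyclic}\Bigl([\hat\al(X),R_\al(Y,Z)]-R_\al([X,Y],Z)\Bigr)=0.
\end{equation}

\begin{prop}\label{flat}
There are forms $\be_j\in\Omega^1(F^{6j-3},\Ln_j)$ for $j=1,\ldots,k$, such that $\al=s+\be_1+\cdots+\be_k$ satisfies $R_\al=0$.
\end{prop}

\begin{proof}
We construct the $\be_j$ inductively, so that the curvature of $\al_j=s+\be_1+\cdots+\be_j$ takes values in $\CO\otimes\Ln^{j+1}$.
For $j=0$ this holds because $R_s(X,Y)=[sX,sY]-s[X,Y]\in\Ln$.

Suppose that $\be_1,\ldots,\be_{j-1}$ have been found. Let $\om\in\Omega^2(\CO,M_j)$ be the class of $R_{\al_{j-1}}$ modulo $\Ln^{j+1}$.
Since $[\Ln,\Ln^j]=\Ln^{j+1}$, the element $\hat\al_{j-1}(X)$ acts on $\CO\otimes M_j$ in the same way as $X$ does in the tensor product module.
So \eqref{bianchi} says that $\dd_{M_j}\om=0$.

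We claim that $\om\in\Omega^2(F^{6j-6},M_j)$. To see this, expand $R_{\al_{j-1}}$ and take the component in $\Ln_j$. There are three kinds of terms.
\begin{itemize}
\item[(1)] The term $R_s$ has constant coefficients.
\item[(2)] The terms which are linear in one $\be_i$ with $i<j$ have coefficients in $F^{6i-3}\subseteq F^{6j-6}$. Here we use that $F^{6i-3}$ is a submodule.
\item[(3)] A term $[\be_i(X),\be_l(Y)]$ takes values in $\CO\otimes\Ln^{i+l}$, so it contributes only if $i+l\le j$. In that case its coefficients
lie in $F^{6(i+l)-6}\subseteq F^{6j-6}$.
\end{itemize}
This proves the claim. By Proposition \ref{poincare} there is a form $\be_j\in\Omega^1(F^{6j-3},\Ln_j)$ with $\dd_{M_j}\be_j=-\om$.
Modulo $\Ln^{j+1}$ the curvature of $\al_{j-1}+\be_j$ equals $\om+\dd_{M_j}\be_j=0$. This completes the induction, and the result follows from $\Ln^{k+1}=0$.
\end{proof}

Let $J$ be the augmentation ideal of the enveloping algebra $U(\Ln)$, and put
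\[
W=U(\Ln)/J^{k+1},\qquad W_j=J^j/J^{k+1},
\]
with $W_0=W$ and $W_j=0$ for $j>k$. The algebra $W$ is spanned by words of length at most $k$ in a basis of $\Ln$, so that $\dim W\le(n+1)^k$. The image of $\Ln^j$ lies in $W_j$.
The map $\Ln\ra W$ is injective \cite{BIR}. Indeed, give the elements of a basis of $\Ln_j$ the weight $j$. Then $J^{k+1}$ is contained in the span of the ordered
monomials of weight larger than $k$, and this span meets $\Ln$ trivially by the Poincar\'e--Birkhoff--Witt theorem. The adjoint action of $\Lg$ on $\Ln$ extends to an action
on $W$ by derivations, which we still denote by $\ad$. It is nilpotent and preserves each $W_j$.

For $b\in\CO\otimes\Ln$ let $L(b)$ and $R(b)$ be the left and right multiplication by $b$ in the associative algebra $\CO\otimes W$. With $\al$ as in Proposition
\ref{flat}, define for $x\in\Lg$
\begin{equation}\label{b}
b(x)=x-\al(\bar x)=\bigl(x-s(\bar x)\bigr)-\sum_{j=1}^k\be_j(\bar x)\in\CO\otimes\Ln .
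\end{equation}

\begin{lem}\label{rep}
The formula
\begin{equation}\label{sigma}
\sigma(x)=\bar x\otimes\id+\id\otimes\ad(x)+R(b(x))
\end{equation}
defines a representation of $\Lg$ on $\CO\otimes W$. For $a\in\Ln$ we have $\sigma(a)=L(a)$.
\end{lem}

\begin{proof}
The Lie algebra $\LL$ acts on $\CO\otimes W$ by derivations, the element $(X,y)$ acting as $X\otimes\id+\ad(y)$. Since $R_\al=0$, the map $\hat\al$ is a homomorphism.
So $\nabla_X=X\otimes\id+\ad(\al(X))$ is a representation of $\Lq$ by derivations of $\CO\otimes W$. It preserves $\CO\otimes\Ln$, and
$[\nabla_X,L(b)]=L(\nabla_Xb)$. It follows that the subalgebra
\[
\LL'=\hat\al(\Lq)\ltimes(\CO\otimes\Ln)\subseteq\LL
\]
has a representation on $\CO\otimes W$ in which $\hat\al(X)+b$ acts as $\nabla_X+L(b)$.

Now $x\mapsto(\bar x,1\otimes x)$ is a homomorphism $\Lg\ra\LL$, because $\Lq$ annihilates the constants. Its image lies in $\LL'$, since
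$(\bar x,1\otimes x)=\hat\al(\bar x)+b(x)$. Hence $x\mapsto\nabla_{\bar x}+L(b(x))$ is a representation of $\Lg$. Substituting $\al(\bar x)=x-b(x)$ and using
$\ad(b)=L(b)-R(b)$, we obtain \eqref{sigma}. For $a\in\Ln$ we have $\bar a=0$ and $b(a)=a$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m_0=1$ and $m_j=6j$ for $j\ge 1$, and let
\[
V=\sum_{j=0}^kF^{m_j}\otimes W_j\subseteq F^{6k}\otimes W .
\]
We check that $V$ is invariant under $\sigma(x)$. The first two terms in \eqref{sigma} preserve each summand of $V$. So does right multiplication by the constant
element $x-s(\bar x)\in \Ln$. Right multiplication by $\be_i(\bar x)$ maps $F^{m_j}\otimes W_j$ into $F^{m_j+6i-3}\otimes W_{i+j}$, and $m_j+6i-3\le m_{i+j}$.
By \eqref{b} this accounts for all terms.

The operator $R(b(x))$ maps $\CO\otimes W_j$ into $\CO\otimes W_{j+1}$. On the successive quotients of the induced filtration of $V$, the operator $\sigma(x)$ is therefore a sum of two commuting nilpotent
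operators. So $V$ is a nilpotent module.

The image of $V$ in $\CO\otimes W/W_1=\CO$ is $F$, and $\Lg$ acts on it through $\Lq$. By Lemma \ref{F} the kernel of the action on $V$ is thus contained in $\Ln$.
For $0\ne a\in\Ln$ we have $\sigma(a)(1\otimes1)=1\otimes a\ne0$. Hence $V$ is faithful. Finally,
\[
\dim V\le(\dim F)^{6k}\dim W\le(6dn^5)^{6k}(n+1)^k .
\]
As $n\ge2$, we have $6\le n^3$ and $n+1\le n^2$. So this number is at most $d^{6k}n^{50k}$.
\end{proof}

The construction can be made equivariant, which takes us beyond nilpotent Lie algebras.

\begin{prop}\label{equivariant}
In the situation of Theorem \ref{main}, let $\Ll$ be a finite-dimensional Lie algebra acting completely reducibly on $\Lg$ by derivations. Suppose that $\Ll$ preserves $\Ln$
and all the subspaces $\Lq_{i,w}$. Then
\[
\mu(\Ll\ltimes\Lg)\le\mu(\Ll)+(dn)^{50k}.
\]
\end{prop}

\begin{proof}
The Lie algebra $\Ll$ acts by derivations on $\Lq$, $\CO$ and $W$, and hence on all spaces of forms. Its action commutes with the maps $\pi_i$, $D_i$ and $\ep_{i,t}$.
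The modules $M_j$ and $N_i$ are modules for $\Ll\ltimes\Lq$, where $\Ll$ annihilates $D_i\in N_i$. So $C$ and $F$ are stable under $\Ll$, and then so is $V$.

By complete reducibility we can choose $s$ equivariant and the $\Ln_j$ invariant. The primitives in Proposition \ref{poincare} are given by linear formulas in $\om$ which
commute with $\Ll$. By induction the forms $\be_j$ are therefore invariant under $\Ll$. Now \eqref{sigma} shows that $[\lambda,\sigma(x)]=\sigma(\lambda x)$ for
$\lambda\in\Ll$ and $x\in\Lg$. So $V$ is a module for $\Ll\ltimes\Lg$ which is faithful on $\Lg$. Its direct sum with a faithful $\Ll$-module is faithful.
\end{proof}

\section{Applications}

We first list some hypotheses under which Theorem \ref{main} applies. We write $\Lg'=[\Lg,\Lg]$ and $\Lg''=[\Lg',\Lg']$.

\begin{cor}\label{classes}
Let $\Lg$ be a nilpotent Lie algebra of dimension $n\ge2$ and class $c$.
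\begin{itemize}
\item[$(a)$] If $\Lg$ has an abelian ideal with naturally graded quotient, then $\mu(\Lg)\le n^{100}$.
\item[$(b)$] If $\Lg/\Lg^{m+1}$ is naturally graded for some $m\ge1$, then $\mu(\Lg)\le n^{100\lceil c/m\rceil}$.
\item[$(c)$] If $\Lg''$ is abelian and $\Lg/\Lg''$ is a semidirect product of two abelian Lie algebras, then $\mu(\Lg)\le n^{50}$.
\item[$(d)$] If $\Lg'$ is abelian, then $\mu(\Lg)\le n^{50}$.
\end{itemize}
\end{cor}

\begin{proof}
A naturally graded Lie algebra of dimension at most $n$ is $n$-contractible. This gives $(a)$ with $k=1$. It also gives $(b)$, since $\Lg^{m+1}$ has class at most
$c/(m+1)$. In $(c)$ and $(d)$ we take $\Ln=\Lg''$ and $\Ln=\Lg'$, respectively. In both cases the quotient is $1$-contractible by Example \ref{examples}.
\end{proof}

Perfect Lie algebras are one of the main classes considered in \cite{BD}. Their radicals are nilpotent, so that Proposition \ref{equivariant} can be applied.

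\begin{cor}
Let $\Lh$ be a perfect Lie algebra of dimension $n\ge 2$ with radical $\Lr$. If $[\Lr,[\Lr,\Lr]]$ has class at most $k$, where $k\ge1$, then
$\mu(\Lh)\le n+(2n)^{50k}$.
\end{cor}

\begin{proof}
Write $\Lh=\Ll\ltimes\Lr$ with $\Ll$ semisimple, so that $\mu(\Ll)\le n$. If $\Lr=0$ we are done. Otherwise $\dim\Lr\ge2$, since $\Lh$ is perfect.
Take $\Ln=\Lr^3$. An $\Ll$-invariant complement to the derived algebra of $\Lr/\Lr^3$ defines an invariant grading of $\Lr/\Lr^3$ in degrees $1$ and $2$.
\end{proof}

Now we return to Milnor's question. The groups in the next corollary need not admit an affine crystallographic structure. However, a polynomial increase of
the dimension is always sufficient for a proper affine action. We denote by $\UT_N$ the group of upper unitriangular matrices of size $N$.

\begin{cor}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of Hirsch length $n\ge 2$, whose rational Malcev Lie algebra $\Lg$ satisfies the assumptions of Theorem \ref{main}.
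Then $\Gamma$ embeds in $\UT_N(\Z)$ for some $N\le(dn)^{50k}$. In particular $\Gamma$ is the fundamental group of a complete affine manifold of dimension $N(N-1)/2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $K=\Q$. By Engel's theorem we obtain an embedding $\Gamma\ra\UT_N(\Q)$. After conjugation by a suitable diagonal matrix, finitely many
generators of $\Gamma$ lie in $\UT_N(\Z)$. The group $\UT_N(\R)$ is an affine subspace of the space of matrices, and its discrete subgroup $\Gamma$ acts on it by left
multiplication. This action is affine, free and properly discontinuous.
\end{proof}

\begin{rem}
Theorem \ref{main} cannot simply be iterated along the derived series. Our argument needs endomorphisms of the quotient $\Lq$ itself, in order to deform the given modules $M_j$ to
trivial ones. An embedding of $\Lq$ in a small graded Lie algebra is not enough for this, because the modules $M_j$ need not extend to it.
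\end{rem}

In view of Corollary \ref{classes}, the first cases which our method leaves open are the following.

\begin{qu}
Is $\mu(\Lg)$ bounded by a polynomial in $\dim\Lg$ for all nilpotent Lie algebras of derived length $3$ in characteristic zero?
Is this true for all filiform Lie algebras?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BEN} Y. Benoist: \emph{Une nilvari\'et\'e non affine}. J. Differential Geom. \textbf{41} (1995), 21--52.

\bibitem{BIR} G. Birkhoff: \emph{Representability of Lie algebras and Lie groups by matrices}. Ann. of Math. \textbf{38} (1937), 526--532.

\bibitem{BU1} D. Burde: \emph{On a refinement of Ado's theorem}. Arch. Math. \textbf{70} (1998), 118--127.

\bibitem{BU2} D. Burde: \emph{Estimates on binomial sums of partition functions}. arXiv:2601.09472.

\bibitem{BD} D. Burde, K. Dekimpe: \emph{Post-Lie algebra structures on pairs of Lie algebras}. J. Algebra \textbf{464} (2016), 226--245.

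\bibitem{BG} D. Burde, F. Grunewald: \emph{Modules for certain Lie algebras of maximal class}. J. Pure Appl. Algebra \textbf{99} (1995), 239--254.

\bibitem{BM} D. Burde, W. A. Moens: \emph{Faithful Lie algebra modules and quotients of the universal enveloping algebra}. J. Algebra \textbf{325} (2011), 440--460.

\bibitem{COR} Y. Cornulier: \emph{Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups}. Bull. Soc. Math. France \textbf{144} (2016), 693--744.

\bibitem{HOC} G. Hochschild: \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}. Amer. J. Math. \textbf{76} (1954), 763--778.

\bibitem{KK} M. Krasner, L. Kaloujnine: \emph{Produit complet des groupes de permutations et probl\`eme d'extension de groupes III}. Acta Sci. Math. (Szeged) \textbf{14} (1951), 69--82.

\bibitem{MIL} J. Milnor: \emph{On fundamental groups of complete affinely flat manifolds}. Adv. Math. \textbf{25} (1977), 178--187.

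\bibitem{REE} B. E. Reed: \emph{Representations of solvable Lie algebras}. Michigan Math. J. \textbf{16} (1969), 227--233.

\bibitem{SCH} J. Scheuneman: \emph{Affine structures on three-step nilpotent Lie algebras}. Proc. Amer. Math. Soc. \textbf{46} (1974), 451--454.

\bibitem{ZUS} P. Zusmanovich: \emph{Yet another proof of the Ado theorem}. J. Lie Theory \textbf{26} (2016), 673--681.

\end{thebibliography}

\end{document}
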